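\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{\bf\Large A short proof of the Andr\'asfai--Erd\H{o}s--S\'os theorem\\
for the generalized triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu--Ren--Wang proved that a $3$-graph on $n\ge 5000$ vertices is $3$-partite
whenever it has no copy of the generalized triangle $F_5=\{abc,abd,cde\}$ and all
its degrees exceed $4n^2/45$. The constant $4/45$ is best possible.

We give a short proof of their theorem, valid for $n\ge 4320$, which quotes nothing
beyond Tur\'an's theorem. The main new step is that if each vertex of an $n$-vertex
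$K_4$-free graph lies in more than $25n^2/288$ triangles, then a largest independent
set meets every triangle. The constant $4/45$ then comes from the AM--GM inequality.

\medskip
\noindent\textbf{Keywords:} generalized triangle, minimum degree, cancellative
hypergraph, Andr\'asfai--Erd\H{o}s--S\'os theorem
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:intro}
An \textbf{$r$-graph} $\mathcal{H}$ is a family of $r$-element subsets, called edges,
of a finite nonempty set $V(\mathcal{H})$; a graph is a $2$-graph. Thus
$|\mathcal{H}|$ counts edges. We write $d_{\mathcal{H}}(v)$ for the number of edges
through a vertex $v$, and $\delta(\mathcal{H})$ for the least of these numbers, the
\textbf{minimum degree}. An $r$-graph is \textbf{$F$-free} if none of its subgraphs
is isomorphic to $F$. It is \textbf{$\ell$-partite} if its vertices can be split into
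$\ell$ classes so that no edge has two vertices in one class.

By a theorem of Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES74}, a triangle-free graph on
$n$ vertices is either bipartite or has a vertex of degree at most $2n/5$. Their
theorem covers all cliques, and Brandt~\cite{Bra03} found a short proof of it.

For $3$-graphs, the role of the triangle is played by the \textbf{generalized
triangle} $F_5=\{abc,abd,cde\}$. A $3$-graph containing neither $F_5$ nor
$K_4^{3-}=\{abc,abd,acd\}$ is called \textbf{cancellative}.
Bollob\'as~\cite{Bol74} showed that no cancellative $3$-graph has more edges than the
balanced complete $3$-partite $3$-graph of the same order, and
Frankl--F\"uredi~\cite{FF83} showed that for large $n$ it is enough to exclude $F_5$.
Keevash--Mubayi~\cite{KM04} proved the corresponding stability theorem. The general
criteria in~\cite{LMR23,HLZ24} imply that a large $F_5$-free $3$-graph is $3$-partite
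once its minimum degree is close enough to $n^2/9$. The exact threshold was found by
Liu--Ren--Wang~\cite{LRW24}, who proved the following for $n\ge 5000$.

\begin{theorem}\label{THM:F5}
Let $\mathcal{H}$ be an $F_5$-free $3$-graph on $n\ge 4320$ vertices. If
$\delta(\mathcal{H})>\frac{4n^2}{45}$, then $\mathcal{H}$ is $3$-partite.
\end{theorem}

They deduced a version for cancellative $3$-graphs of every order.

\begin{theorem}\label{THM:cancellative}
Let $\mathcal{H}$ be a cancellative $3$-graph on $n$ vertices. If
$\delta(\mathcal{H})>\frac{4n^2}{45}$, then $\mathcal{H}$ is $3$-partite.
\end{theorem}

\noindent\textbf{Remark.}
The following example from~\cite{LRW24} shows that $4/45$ cannot be lowered. For $n$
divisible by $15$, take disjoint sets $X,Y_1,\ldots,Y_5$ with $|X|=n/3$ and
$|Y_i|=2n/15$. Let $\mathcal{G}_n$ consist of the triples that meet each of
$X,Y_i,Y_{i+1}$ for some $i$ modulo $5$. Then $\mathcal{G}_n$ is cancellative and not
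$3$-partite, and all its degrees equal $4n^2/45$.

\medskip
The purpose of this note is to give a short proof of these theorems. The only earlier
proof known to us is the one in~\cite{LRW24}. It has two steps, both concerning the
shadow of $\mathcal{H}$, that is, the graph of pairs covered by an edge. We keep this
division and simplify each step.

The first step shows that the shadow is $K_4$-free. In~\cite{LRW24}, theorems of
Moon~\cite{Moon68} and Moon--Moser~\cite{MM62} are used to select two suitable copies
of $K_4$ from a large family. We observe that any two disjoint copies will do.

The second step, which deduces that $\mathcal{H}$ is $3$-partite, takes up most
of~\cite{LRW24}. There it rests on Lyle's theorem~\cite{Lyl14} on maximal $K_4$-free
graphs, Jin's theorem~\cite{Jin93} on dense triangle-free graphs, a vertex-extension
lemma, and two quadratic optimization problems on Andr\'asfai graphs. We replace all
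of this by two short counting lemmas. The first (Lemma~\ref{LEMMA:independent}) is the
new ingredient: deleting a largest independent set from the shadow destroys all
triangles. The second (Lemma~\ref{LEMMA:bipartite}) adapts an argument from a later
paper of Liu--Ren--Wang~\cite{LRW25}, and together with the AM--GM inequality it shows
that the remaining graph is bipartite.

Section~\ref{SEC:prelim} fixes notation. Section~\ref{SEC:main} states the two steps as
propositions and derives the theorems from them. The first proposition is proved in
Section~\ref{SEC:shadow}, and the second in Sections~\ref{SEC:prep}
and~\ref{SEC:partite}. Section~\ref{SEC:remarks} treats the case of equality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{SEC:prelim}
\subsection{Graphs}
Let $G$ be a graph. We write $G[U]$ for the subgraph induced by a vertex set $U$,
$N_G(v)$ for the set of neighbors of $v$, and $t_G(v)$ for the number of triangles
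containing $v$. Thus $t_G(v)=|G[N_G(v)]|$. For an edge $uv$, put
$N_G(uv)\coloneqq N_G(u)\cap N_G(v)$. A \textbf{$k$-clique} is a set of $k$ pairwise
adjacent vertices, and an \textbf{independent set} is a set of pairwise nonadjacent
vertices. If $G$ is $K_4$-free, then $G[N_G(v)]$ is triangle-free for each vertex $v$,
and $N_G(uv)$ is independent for each edge $uv$.

\begin{theorem}[Tur\'an~\cite{Tur41}]\label{THM:Turan}
For $\ell\ge2$, a $K_{\ell+1}$-free graph on $n$ vertices has at most
$\frac{\ell-1}{2\ell}n^2$ edges.
\end{theorem}

\subsection{Hypergraphs}
Let $\mathcal{H}$ be a $3$-graph. The \textbf{link} of a vertex $v$ and the
\textbf{neighborhood} of a pair $uv$ are
\begin{align*}
L_{\mathcal{H}}(v)\coloneqq\{ab\colon vab\in\mathcal{H}\}
\quad\text{and}\quad
N_{\mathcal{H}}(uv)\coloneqq\{w\colon uvw\in\mathcal{H}\}.
\end{align*}
The \textbf{shadow} $\partial\mathcal{H}$ is the graph on $V(\mathcal{H})$ formed by
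the union of all links. Clearly $\mathcal{H}$ is $3$-partite exactly when
$\partial\mathcal{H}$ is. We use $F_5$-freeness in the following form, which restates
the definition.

\begin{fact}\label{FACT:F5}
If $abc$ and $abd$ are distinct edges of an $F_5$-free $3$-graph $\mathcal{H}$, then
$N_{\mathcal{H}}(cd)\subseteq\{a,b\}$.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{THM:F5} and~\ref{THM:cancellative}}\label{SEC:main}
The two steps described in the introduction are the following.

\begin{proposition}\label{PROP:shadow}
Let $\mathcal{H}$ be an $F_5$-free $3$-graph on $n\ge4320$ vertices. If
$\delta(\mathcal{H})\ge 4n^2/45$, then $\partial\mathcal{H}$ contains no $K_4$.
\end{proposition}

\begin{proposition}\label{PROP:partite}
Let $G$ be a $K_4$-free graph on $n$ vertices. If $t_G(v)>4n^2/45$ for every vertex
$v$, then $G$ is $3$-partite.
\end{proposition}

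\begin{proof}[Proof of Theorem~\ref{THM:F5}]
The graph $G\coloneqq\partial\mathcal{H}$ is $K_4$-free by
Proposition~\ref{PROP:shadow}. Edges of $\mathcal{H}$ are triangles of $G$, so
$t_G(v)\ge d_{\mathcal{H}}(v)>4n^2/45$ for all $v$. By Proposition~\ref{PROP:partite},
$G$ is $3$-partite, and hence so is $\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:cancellative}]
As in~\cite{LRW24}, we pass to a blowup. Let $k\coloneqq4320$, and let
$\mathcal{H}'$ be the $3$-graph on $V(\mathcal{H})\times\{1,\ldots,k\}$ whose edges are
the triples that project onto edges of $\mathcal{H}$. A copy of $F_5$ in
$\mathcal{H}'$ would project to edges $abc,abd,cde$ of $\mathcal{H}$ with $a,b,c,d$
distinct. These form $K_4^{3-}$ if $e\in\{a,b\}$ and $F_5$ otherwise. So
$\mathcal{H}'$ is $F_5$-free, and
$\delta(\mathcal{H}')=k^2\delta(\mathcal{H})>4(kn)^2/45$. By Theorem~\ref{THM:F5},
$\mathcal{H}'$ is $3$-partite, and it contains a copy of $\mathcal{H}$.
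\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{PROP:shadow}}\label{SEC:shadow}
Two ideas in this section come from~\cite[Section~4]{LRW24}: comparing the union of the
links of a clique with Tur\'an's bound, and examining a copy of $K_4$ common to two such
unions. What differs is that we obtain the common copy directly from Tur\'an's theorem.

\begin{proof}[Proof of Proposition~\ref{PROP:shadow}]
Put $G\coloneqq\partial\mathcal{H}$. Let $uv\in G$, say $uvw\in\mathcal{H}$. By
Fact~\ref{FACT:F5}, every pair in $L_{\mathcal{H}}(u)\cap L_{\mathcal{H}}(v)$ contains
$w$, so there are fewer than $n$ such pairs. Hence, for a $k$-clique $S$ of $G$ with
$k\ge2$, the graph $G_S\coloneqq\bigcup_{v\in S}L_{\mathcal{H}}(v)\subseteq G$
satisfies
\begin{align}\label{equ:links}
|G_S|>\frac{4k}{45}n^2-\binom{k}{2}n.
\end{align}
A $6$-clique would give $|G|>\frac{8}{15}n^2-15n>\frac12n^2$, which is absurd. Thus
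$|G|\le\frac25n^2$ by Theorem~\ref{THM:Turan}. A $5$-clique would give
$|G|>\frac49n^2-10n>\frac25n^2$. Thus $G$ is $K_5$-free, and $|G|\le\frac38n^2$.

Assume that $G$ has a $4$-clique $S$. By~\eqref{equ:links}, the number of edges of $G$
avoiding $S$ exceeds $\frac{16}{45}n^2-6n-4n>\frac13n^2$, so Theorem~\ref{THM:Turan}
gives a $4$-clique $T$ disjoint from $S$. Since $n\ge4320$,
\begin{align*}
|G_S\cap G_T|
\ge|G_S|+|G_T|-|G|
>\frac{32}{45}n^2-12n-\frac38n^2
=\frac{n^2}{3}+\frac{n(n-4320)}{360}
\ge\frac{n^2}{3}.
\end{align*}
Therefore $G_S\cap G_T$ has a $4$-clique $Q$.

\begin{claim}\label{CLAIM:three}
At least three vertices of $Q$ belong to $T$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:three}]
The six pairs of $Q$ are covered by the four links that make up $G_S$, so two of them
lie in $L_{\mathcal{H}}(v)$ for the same $v\in S$. These two pairs intersect, since
otherwise $Q\cup\{v\}$ would be a $5$-clique of $G$. Call them $ab$ and $ac$.
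Fact~\ref{FACT:F5} gives $N_{\mathcal{H}}(bc)\subseteq\{v,a\}$. As
$bc\in G_S\cap G_T$, the set $N_{\mathcal{H}}(bc)$ meets both of the disjoint sets $S$
and $T$. It follows that $N_{\mathcal{H}}(bc)=\{v,a\}$ and $a\in T$. In particular, all
of $ab,ac,bc$ lie in $L_{\mathcal{H}}(v)$, so the same reasoning applies with $b$ or $c$
in the role of $a$. Hence $a,b,c\in T$.
\end{proof}

Exchanging $S$ and $T$, we find that at least three vertices of $Q$ belong to $S$ as
well. This is impossible, because $|Q|=4$ and $S\cap T=\emptyset$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparations for the proof of Proposition~\ref{PROP:partite}}\label{SEC:prep}
We need two lemmas. The first splits the graph into an independent set and a
triangle-free graph. Decompositions of this kind were obtained by
Goddard--Lyle~\cite{GL11} and Nikiforov~\cite{Nik10} for $K_4$-free graphs of minimum
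degree above $3n/5$. Lyle~\cite{Lyl14} went down to $4n/7$, with an exception for graphs
that have a large independent set, and this exception is the harder case
in~\cite{LRW24}. Counting triangles at a vertex, and not only its neighbors, avoids any
exception.

\begin{lemma}\label{LEMMA:independent}
Let $G$ be a $K_4$-free graph on $n$ vertices with $t_G(v)>25n^2/288$ for every vertex
$v$, and let $I$ be a largest independent set of $G$. Then $G[V(G)\setminus I]$ is
triangle-free.
\end{lemma}

The second lemma refines the Andr\'asfai--Erd\H{o}s--S\'os theorem for triangles by
taking the number of edges into account.

\begin{lemma}\label{LEMMA:bipartite}
If a triangle-free graph $R$ on $m$ vertices is not bipartite, then
\begin{align*}
\delta(R)+\frac{|R|}{m}\le\frac{3m}{5}.
\end{align*}
\end{lemma}

\subsection{Proof of Lemma~\ref{LEMMA:independent}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:independent}]
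Put $U\coloneqq V(G)\setminus I$ and $x\coloneqq|I|/n$. As in~\cite{LRW24}, we first
apply Theorem~\ref{THM:Turan} to the triangle-free graph $G[N_G(v)]$. This gives
$d_G(v)^2\ge4t_G(v)>\frac{50}{144}n^2$, so $d_G(v)>\frac{7}{12}n$ for every vertex $v$.
All neighbors of a vertex of $I$ lie in $U$, and so
\begin{align}\label{equ:missed}
|U\setminus N_G(u)|<\left(\frac5{12}-x\right)n\quad\text{for every } u\in I.
\end{align}
Moreover, $N_G(pq)$ is independent whenever $pq$ is an edge, and so
\begin{align}\label{equ:codegree}
|N_G(pq)|\le xn\quad\text{for every } pq\in G.
\end{align}

\begin{claim}\label{CLAIM:half}
Every vertex $v\in U$ is adjacent to more than half of the vertices of $I$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:half}]
Assume that $|N_G(v)\cap I|\le xn/2$. Since $I\cup\{v\}$ is not independent, $v$ has a
neighbor $u\in I$. Put $P\coloneqq N_G(v)\setminus N_G(u)$. By~\eqref{equ:missed},
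\begin{align*}
|P|\le|N_G(v)\cap I|+|U\setminus N_G(u)|<\left(\frac5{12}-\frac x2\right)n.
\end{align*}
Every triangle through $v$ has a vertex in $P$, as otherwise it would form a $K_4$
with $u$. Hence, by~\eqref{equ:codegree},
\begin{align*}
t_G(v)\le\sum_{p\in P}|N_G(vp)|
\le x\left(\frac5{12}-\frac x2\right)n^2
=\frac{25}{288}n^2-\frac12\left(x-\frac5{12}\right)^2n^2,
\end{align*}
contrary to the hypothesis.
\end{proof}

Now assume that $abc$ is a triangle in $G[U]$, and put
$C\coloneqq N_G(ab)\cup N_G(bc)\cup N_G(ca)$. No vertex is adjacent to all of $a,b,c$,
and a vertex outside $C$ is adjacent to at most one of them. Therefore
\begin{align*}
\frac74n<d_G(a)+d_G(b)+d_G(c)\le n+|C|.
\end{align*}
So $|C|>\frac34n$. Since $|C|\le3xn$ by~\eqref{equ:codegree}, we get $x>\frac14$.

By Claim~\ref{CLAIM:half}, the set $N_G(ab)$ contains a vertex $u\in I$. Being
independent, it is disjoint from $N_G(u)$, so by~\eqref{equ:missed} it has fewer than
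$(\frac5{12}-x)n$ vertices in $U$. The same is true of $N_G(bc)$ and $N_G(ca)$. Thus
\begin{align*}
|C|\le|I|+|C\cap U|<xn+3\left(\frac5{12}-x\right)n=\left(\frac54-2x\right)n<\frac34n,
\end{align*}
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:bipartite}}
The three-vertex count below appears in the proof of~\cite[Lemma~2.1]{LRW25}, where the
starting point is an edge at a vertex of maximum degree. We start instead from an edge
with large degree sum, as in a textbook proof of Mantel's theorem.

\begin{proof}[Proof of Lemma~\ref{LEMMA:bipartite}]
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{pq\in R}\bigl(d_R(p)+d_R(q)\bigr)=\sum_{p\in V(R)}d_R(p)^2\ge\frac{4|R|^2}{m},
\end{align*}
so some edge $pq$ has $d_R(p)+d_R(q)\ge4|R|/m$. Choose disjoint independent sets $A,B$
with $|A|+|B|$ as large as possible. Since $N_R(p)$ and $N_R(q)$ are disjoint and
independent, $|A|+|B|\ge4|R|/m$.

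As $R$ is not bipartite, there is a vertex $v\notin A\cup B$. By the choice of $A$ and
$B$, it has neighbors $a\in A$ and $b\in B$. A neighbor of $v$ is adjacent to neither
$a$ nor $b$, and a vertex of $A\cup B$ is not adjacent to both $a$ and $b$. So every
vertex has at most two neighbors in $\{v,a,b\}$, and every vertex of $A\cup B$ has at
most one. This gives
\begin{align*}
3\delta(R)\le d_R(v)+d_R(a)+d_R(b)\le2m-|A|-|B|\le2m-\frac{4|R|}{m}.
\end{align*}
Finally, since $\delta(R)\le2|R|/m$,
\[
10\left(\delta(R)+\frac{|R|}{m}\right)\le9\delta(R)+\frac{12|R|}{m}\le6m.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{PROP:partite}}\label{SEC:partite}
\begin{proof}[Proof of Proposition~\ref{PROP:partite}]
Assume that $G$ is not $3$-partite. Let $I$ be a largest independent set, and put
$R\coloneqq G[V(G)\setminus I]$ and $m\coloneqq n-|I|$. Then $R$ is not bipartite. Since
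$\frac4{45}>\frac{25}{288}$, Lemma~\ref{LEMMA:independent} shows that $R$ is
triangle-free. So each triangle of $G$ consists of a vertex of $I$ and an edge of $R$.
Counting the triangles through a vertex of $I$, and those through a vertex of minimum
degree in $R$, we obtain
\begin{align}\label{equ:two-bounds}
|R|>\frac{4n^2}{45}
\quad\text{and}\quad
(n-m)\,\delta(R)>\frac{4n^2}{45}.
\end{align}
Lemma~\ref{LEMMA:bipartite} now yields
\begin{align*}
\frac{3m}{5}\ge\delta(R)+\frac{|R|}{m}
>\frac{4n^2}{45}\left(\frac1{n-m}+\frac1m\right)
=\frac{4n^3}{45\,m(n-m)}.
\end{align*}
This rearranges to $\frac m2\cdot\frac m2\cdot(n-m)>\left(\frac n3\right)^3$, which
contradicts the AM--GM inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{SEC:remarks}
We proved Proposition~\ref{PROP:shadow} only in the range that Theorem~\ref{THM:F5}
requires. For large $n$, its conclusion holds under the weaker assumption
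$\delta(\mathcal{H})>(1/12+\varepsilon)n^2$; see~\cite[Proposition~3.1]{LRW24}.

Our argument also shows that the example in Section~\ref{SEC:intro} is the only one
attaining the bound.

\begin{proposition}\label{PROP:equality}
Let $\mathcal{H}$ be an $F_5$-free $3$-graph on $n\ge4320$ vertices with
$\delta(\mathcal{H})\ge4n^2/45$. If $\mathcal{H}$ is not $3$-partite, then $15$ divides
$n$ and $\mathcal{H}$ is isomorphic to $\mathcal{G}_n$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:equality}]
By Proposition~\ref{PROP:shadow}, $G\coloneqq\partial\mathcal{H}$ is $K_4$-free. The
argument of Section~\ref{SEC:partite} applies with weak inequalities
in~\eqref{equ:two-bounds}, and it forces equality in the AM--GM inequality. Hence
$m=2n/3$ and $\delta(R)\ge4n/15=2m/5$.

Let $v_1\cdots v_\ell$ be a shortest odd cycle of $R$, so that $\ell\ge5$. No vertex of
$R$ has three neighbors on this cycle, since that would produce a shorter odd cycle.
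Thus $\ell\cdot\frac{2m}{5}\le\sum_i d_R(v_i)\le2m$. It follows that $\ell=5$, each
$v_i$ has degree $2m/5$ in $R$, and each vertex of $R$ has exactly two neighbors on the
cycle. As $R$ is triangle-free, the five sets
$Y_i\coloneqq N_R(v_{i-1})\cap N_R(v_{i+1})$ partition $V(R)$, where indices are read
modulo $5$. Each union $Y_{i-1}\cup Y_{i+1}=N_R(v_i)$ is independent and has size
$2m/5$. Therefore $|Y_i|=m/5=2n/15$ for all $i$, and every edge of $R$ joins two
consecutive sets $Y_i,Y_{i+1}$. Taking $X\coloneqq I$, we see that
$\mathcal{H}\subseteq\mathcal{G}_n$. All degrees of $\mathcal{G}_n$ equal $4n^2/45$, so
$\mathcal{H}=\mathcal{G}_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
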